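\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pf}{\noindent {\bf Proof:} }
\newcommand{\qed}{\hfill $\square$ \medbreak}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Nested Compact Sets and the $1/k$ Length Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Sormani proved that when compact length spaces $M_i$ converge to $M$ in
the Gromov-Hausdorff sense, the spectra $L_{1/k}(M_i)$ can accumulate only
on $L_{1/k}(M)\cup\{0\}$. A short direct proof of this theorem is given.
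The $1/k$ geodesics are described by a system of distance equations, and
the approximate solutions of this system in the single space $M$ form
nested compact sets. No Arzel\`a-Ascoli theorem is used and no subsequence
is extracted. The gap estimate obtained this way is shown to be optimal up
to a factor of $2k+4$.

\section{Introduction}

Recall that a closed geodesic in a compact length space, $M$, is a
nonconstant loop of constant speed whose sufficiently short arcs all
minimize length. The lengths of these loops make up the length spectrum.
We parametrize loops by $S^1=\RR/\ZZ$, so that speed and length agree.

Such lengths can be lost in a Gromov-Hausdorff limit. For instance, the
product of a circle of length $1$ with a circle of length $1/j$ has closed
geodesics of length $b/j$ for every $b\in\NN$. As $j\to\infty$ these numbers
accumulate everywhere in $[0,\infty)$, while the tori collapse to a circle
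whose closed geodesics all have integer length.

To prevent this, Sormani \cite{So} introduced the spectrum $L_{1/k}(M)$,
which counts a closed geodesic only if every arc making up $1/k$ of it is
minimizing [Defn~\ref{defk}]. Her main result, Theorem 7.1 of \cite{So},
says that if $M_i\to M$ then for any $\epsilon,R>0$ and all large $i$,
\begin{equation}\label{sormani}
L_{1/k}(M_i)\cap[0,R]\ \subset\ T_\epsilon\bigl(L_{1/k}(M)\cup\{0\}\bigr),
\end{equation}
where $T_\epsilon$ denotes the open $\epsilon$ neighborhood. The gap
theorems of \cite{So} rest on this result, and so does Adelstein's theorem
on the persistence of classes of balanced points \cite{Ad}.

The only proof of (\ref{sormani}) we know in the literature is the original
one, which is by contradiction. There the lengths are bounded using the
convergence of diameters, and a convergent subsequence of lengths is chosen.
A further subsequence of the geodesics is then made to converge by
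Grove and Petersen's Arzel\`a-Ascoli theorem for maps into varying spaces
\cite{GrPet}. Finally the limit curve is identified as a $1/k$ geodesic
of the right length.

Here we work in $M$ alone and allow loops to be discontinuous. The point is
that one family of equations, each involving only two points of a loop,
already forces the loop to be continuous, to be a $1/k$ geodesic and to have
a prescribed length [Lemma~\ref{equations}]. So nothing is lost by using the
product topology on \emph{all} functions $S^1\to M$, and in that topology
compactness requires no equicontinuity. What remains is the fact that
nested compact sets eventually enter any open set containing their
intersection. The only outside result we use is Tychonoff's theorem.

The technique has well known relatives. Tychonoff's theorem is a standard
route to Ascoli's theorem (cf.\ \cite[Ch.~7]{Ke}), and it is folklore that
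distance equations pass to ultralimits (cf.\ \cite[I.5]{BH}). Quilis and
Rueda Zoca use compact products to turn almost isometries into isometries
\cite{QR}. The closest use of discontinuous loops that we know is by Hoda
\cite{Ho}, who relates loops satisfying rough distance bounds to isometric
circles in asymptotic cones. The convergence theorem itself is Sormani's.
What we offer is a shorter way to it, and Proposition~\ref{sharp}.

In Section~\ref{background} we recall the Gromov-Hausdorff distance, and in
Section~\ref{geod} we write down the equations. In Section~\ref{conv} we
prove the theorem [Theorem~\ref{main} and Corollary~\ref{seq}], and the
proof is complete at that point. In Section~\ref{gap} we recover the basic
gap theorem and show that our approximate solutions all come from true
geodesics in nearby spaces [Proposition~\ref{sharp}].
Section~\ref{problems} lists two questions.

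\section{Background}\label{background}

The following definition is Gromov's (cf.\ \cite[Ch.~7]{BBI}).

\begin{defn}\label{GH}
For compact metric spaces $N$ and $M$, the distance $d_{GH}(N,M)$ is the
infimum of the $\delta>0$ for which some metric space contains isometric
copies of $N$ and $M$ with $N\subset T_\delta(M)$ and $M\subset T_\delta(N)$.
\end{defn}

Suppose $d_{GH}(N,M)<\delta$. Take such copies and send each $x\in N$ to a
point $f(x)\in M$ within $\delta$ of it. By the triangle inequality, this
function $f:N\to M$, which need not be continuous, satisfies
\begin{equation}\label{distortion}
|\,d_M(f(x),f(y))-d_N(x,y)\,|\le 2\delta \qquad \forall x,y\in N.
\end{equation}

We write $M^{S^1}$ for the set of all functions $c:S^1\to M$ with the product
topology. Each evaluation $c\mapsto c(t)$ is continuous on this set.
Tychonoff's theorem states that any product of compact spaces is compact
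\cite[Ch.~5]{Ke}, so $M^{S^1}$ is compact when $M$ is.

\section{$1/k$ Geodesics and Distance Equations}\label{geod}

From now on $k\in\NN$ is fixed.

\begin{defn}[Sormani]\label{defk}
A closed geodesic $\gamma:S^1\to M$ of length $L$ is called a $1/k$ geodesic
if $d(\gamma(t),\gamma(t+1/k))=L/k$ for every $t$. Their lengths form the
set $L_{1/k}(M)$. We abbreviate $\Lambda(M)=L_{1/k}(M)\cup\{0\}$.
\end{defn}

\begin{lemma}\label{equations}
Let $L>0$. An arbitrary function $c:S^1\to M$ is a $1/k$ geodesic of length
$L$ if and only if
\begin{equation}\label{eq}
d(c(t),c(t+h))=Lh \qquad \forall t\in S^1,\ \forall h\in[0,1/k].
\end{equation}
Thus $\Lambda(M)$ is the set of $L\ge0$ for which (\ref{eq}) has a solution.
\end{lemma}

\Pf
A $1/k$ geodesic of length $L$ has speed $L$ and minimizes on $[t,t+1/k]$,
hence on $[t,t+h]$. This is (\ref{eq}).

Conversely, (\ref{eq}) makes $c$ continuous. It also shows that any partition
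of an interval $[a,b]$ with mesh at most $1/k$ gives an inscribed polygon of
length exactly $L(b-a)$. So $c$ has constant speed $L$, and now (\ref{eq})
says that $c$ minimizes on each $[t,t+1/k]$.

For $L=0$, constant functions solve (\ref{eq}).
\qed

\section{The Convergence Theorem}\label{conv}

\begin{theorem}[Sormani]\label{main}
Let $M$ be a compact length space. Then $\Lambda(M)$ is compact, and for
every $\epsilon>0$ there is a $\delta>0$ such that
\begin{equation}
L_{1/k}(N)\subset T_\epsilon(\Lambda(M))
\end{equation}
for all compact length spaces $N$ with $d_{GH}(N,M)<\delta$.
\end{theorem}

\Pf
For $r\ge0$, let $K_r$ be the set of $(L,c)\in[0,\infty)\times M^{S^1}$
such that
\begin{equation}\label{approx}
|\,d(c(t),c(t+h))-Lh\,|\le r \qquad \forall t\in S^1,\ \forall h\in[0,1/k].
\end{equation}
Each of these inequalities is a closed condition, and $h=1/k$ gives
$L\le k(\mathrm{diam}(M)+r)$. So $K_r$ is compact. By Lemma~\ref{equations},
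$K_0$ projects onto $\Lambda(M)$, which is therefore compact too.

As $r$ decreases to $0$ the sets $K_r$ decrease to $K_0$, and $K_0$ lies in
the open set $U=T_\epsilon(\Lambda(M))\times M^{S^1}$. By compactness,
$K_r\subset U$ for some $r>0$. Put $\delta=r/2$.

Now let $d_{GH}(N,M)<\delta$ and let $\gamma$ be a $1/k$ geodesic of length
$L$ in $N$. By (\ref{eq}) and (\ref{distortion}), we have
$(L,f\circ\gamma)\in K_r\subset U$. That is, $L\in T_\epsilon(\Lambda(M))$.
\qed

\begin{coro}\label{seq}
If compact length spaces $M_i$ converge to $M$ in the Gromov-Hausdorff sense,
then (\ref{sormani}) holds for all large $i$, even without intersecting with
$[0,R]$. Every accumulation point of a sequence $L_i\in L_{1/k}(M_i)$ belongs
to $L_{1/k}(M)\cup\{0\}$.
\end{coro}

\Pf
Apply Theorem~\ref{main} with $N=M_i$. The last claim follows since
$\epsilon$ is arbitrary and $\Lambda(M)$ is closed.
\qed

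\begin{rmk}\label{diagonal}{\em
Tychonoff's theorem conceals no geometry here. At the cost of a few lines it
can be replaced by the familiar diagonal argument. Given
$(L_i,c_i)\in K_{r_i}$ with $r_i\to0$, pass to a subsequence along which
$L_i\to L$ and $c_i(q)\to c(q)$ at each rational $q$. Then (\ref{eq}) holds
for rational $t$ and $h$, so $c$ is Lipschitz and extends to a solution of
(\ref{eq}) on $S^1$. Hence $L\in\Lambda(M)$, which gives both assertions
about lengths that we drew from compactness.

Choosing $t+h$ rational, with $0<h\le 1/k$, also shows that
$\limsup d(c_i(t),c(t))\le 2Lh$. So $c_i\to c$ at every $t$, and one
recovers the version of the theorem for curves stated in
\cite[Theorem 5.1]{Ad}.
}\end{rmk}

In \cite{So} the inclusion (\ref{sormani}) is also phrased as Hausdorff
convergence to a subset of $\Lambda(M)$. By Corollary~\ref{seq}, any Hausdorff
limit of a subsequence of the spectra is such a subset. The next example
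shows that the whole sequence need not have a limit, so the phrase should be
understood in this sense.

\begin{example}\label{theta}{\em
For $a\in(1/2,1]$, let $\Theta_a$ consist of two vertices joined by three
edges of lengths $3$, $3$ and $a$. A closed geodesic crosses an even number
of edges and never backtracks. So the only one with length in $(4,7)$ is the
cycle $C$ made of the two long edges, which has length $6$.

Take two points that are $2$ apart along $C$. A path between them which
crosses the short edge has length at least $a+(3-2)$, with equality for the
points of one long edge lying $1/2$ from its ends. So $C$ is a $1/3$ geodesic
exactly when $a=1$. Now let $a_i\to1$, with $a_i=1$ for even $i$ and $a_i<1$
for odd $i$. Then $\Theta_{a_i}\to\Theta_1$, but the sets
$L_{1/3}(\Theta_{a_i})$ alternately contain $6$ and miss $(4,7)$.
}\end{example}

\section{Gap Theorems and Sharpness}\label{gap}

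We first recover Theorem 8.1 of \cite{So}.

\begin{coro}[Sormani]
Let $0\le a<b$ and suppose $L_{1/k}(M)$ misses $(a,b)$. With $\epsilon$ and
$\delta$ as in Theorem~\ref{main}, $L_{1/k}(N)$ misses
$[a+\epsilon,b-\epsilon]$ whenever $d_{GH}(N,M)<\delta$.
\end{coro}

\Pf
The interval $[a+\epsilon,b-\epsilon]$ is disjoint from
$T_\epsilon(\Lambda(M))$.
\qed

Our $\delta$ was defined by a condition on $M$ alone. One might fear that it
is far too small, since $K_r$ contains very wild functions. In fact every
positive length occurring in $K_r$ is realized in a nearby space.

\begin{prop}\label{sharp}
Let $M$ be a compact length space, let $k\ge2$ and $L,r>0$, and suppose
$(L,c)\in K_r$. Then there is a compact length space $N$ with
\begin{equation}
d_{GH}(N,M)\le(k+2)r \quad\textrm{ and }\quad L\in L_{1/k}(N).
\end{equation}
\end{prop}

\Pf
Let $C$ be $S^1$ with its metric $d_C$ scaled to have total length $L$.
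Cutting an arc into $k$ equal pieces and applying (\ref{approx}) to each
gives
\begin{equation}\label{upper}
d_M(c(s),c(t))\le d_C(s,t)+kr \qquad \forall s,t\in C.
\end{equation}
Choose a finite set $F\subset C$ with $C\subset T_r(F)$. Build $N$ from the
disjoint union of $M$ and $C$ by joining each $s\in F$ to $c(s)$ with an edge
of length $\ell=(k+1)r$, and give it the induced length metric.

An excursion which leaves $M$ by the edge at $s$ and returns by a different
edge at $t$ has length at least $2\ell+d_C(s,t)$. By (\ref{upper}) it is not a
shortcut, so $M$ is isometrically embedded in $N$. All of $N$ lies within
$\ell+r$ of $M$, which gives the bound on $d_{GH}$.

Now take $p,q\in C$ with $d_C(p,q)\le L/k$. A path from $p$ to $q$ avoiding
$M$ has length at least $d_C(p,q)$. Suppose instead that it first reaches $M$
by the edge at $s$ and last leaves $M$ by the edge at $t$. By (\ref{upper})
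and then (\ref{approx}), its length is at least
\begin{align*}
d_C(p,s)+d_M(c(s),c(t))+d_C(t,q)+2\ell
&\ \ge\ d_M(c(p),c(q))-2kr+2\ell\\
&\ \ge\ d_C(p,q)+r.
\end{align*}
So $d_N(p,q)=d_C(p,q)$. Since $k\ge2$, the inclusion of $C$ in $N$ satisfies
(\ref{eq}), and it is a $1/k$ geodesic of length $L$.
\qed

\begin{rmk}{\em
Let $k\ge 2$ and suppose some $\delta_0$ satisfies the conclusion of
Theorem~\ref{main} for a given $\epsilon$. By Proposition~\ref{sharp},
$K_r\subset U$ for every $r<\delta_0/(k+2)$. So our proof yields every
$\delta<\delta_0/(2k+4)$.
}\end{rmk}

\section{Open Problems}\label{problems}

We have not pursued the following questions.

\begin{problem}
When $M$ is a round sphere or a flat torus, how small must $r$ be, in terms of
$\epsilon$ and $k$, to have $K_r\subset U$? An answer would make the
$\delta$ of Theorem~\ref{main} explicit for these spaces.
\end{problem}

\begin{problem}
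Can the factor $k+2$ in Proposition~\ref{sharp} be replaced by a constant
independent of $k$?
\end{problem}

\begin{thebibliography}{GrPet}

\bibitem[Ad]{Ad} I. Adelstein, {\em Minimizing closed geodesics via critical
points of the uniform energy}, arXiv:1406.0372.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\em Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[BBI]{BBI} D. Burago, Yu. Burago and S. Ivanov, {\em A Course in
Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem[GrPet]{GrPet} K. Grove and P. Petersen, {\em Manifolds near the
boundary of existence}, J. Differential Geom. 33 (1991), 379--394.

\bibitem[Ho]{Ho} N. Hoda, {\em Strongly shortcut spaces}, arXiv:2010.07400.

\bibitem[Ke]{Ke} J. L. Kelley, {\em General Topology}, Van Nostrand, 1955.

\bibitem[QR]{QR} A. Quilis and A. Rueda Zoca, {\em (Almost isometric) local
retracts in metric spaces}, arXiv:2311.13289.

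\bibitem[So]{So} C. Sormani, {\em Convergence and the length spectrum},
Adv. Math. 213 (2007), 405--439; arXiv:math/0602314.

\end{thebibliography}

\end{document}
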